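\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\calC}{{\cal C}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hX}{\hat{X}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\rmin}{\rho_{\min}}

\begin{document}
\title{On Wyner--Ziv Coding of Individual Sequences:\\
Short Proofs of the Merhav--Ziv Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Merhav and Ziv on
finite--state lossy compression of individual sequences with side
information at the decoder. The first result says that $M$--state codes
cannot beat block codes of length $\ell$ by more than the order of
$(\log M)/\ell$. We prove it by restarting the decoder, in each block, from
a well--chosen fixed state. This removes the Markov chains and conditional
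entropies from the argument, and halves the rate redundancy. The second
result says that universal codes can compete with $n^\theta$--state machines
on sequences of length $n$ for $\theta<1$, but not for $\theta>1$. Its
converse part was proved using random channel codes, error exponents and the
Wyner--Ziv theorem. We prove it with a counter and Jensen's inequality,
already for $n$ states.
\end{abstract}

\section{Introduction}

The study of finite--state compression of individual sequences began with
the lossless theory of Ziv \cite{Ziv78} and of Ziv and Lempel \cite{ZL78}.
Ziv later added a fidelity criterion \cite{Ziv80} and, separately, side
information at the decoder \cite{Ziv84}. Merhav and Ziv \cite{MZ} combined
the two, obtaining a version of the Wyner--Ziv (W--Z) problem \cite{WZ76} in
which the source is a fixed sequence and the decoder sees a noisy copy of
it. Their paper has two main results, and we reprove both.

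The first result \cite[Theorem 1]{MZ} bounds the distortion of every
$M$--state code from below by a distortion--rate function of the empirical
distribution of $\ell$--blocks. The original proof forms a joint
distribution of six variables, including the states of both machines. It
then establishes several Markov relations among them and moves the two
states into an auxiliary random variable, paying $\log M$ bits for each.
We also cut the sequence into blocks and use the Kraft inequality, but we
first dispose of the state. The decoder enters a block in a random state,
and some fixed state does at least as well as the average. Once that state
is chosen, each block has a deterministic label, and the auxiliary variable
is just the label of a random block.

The closest later work that we know is by Merhav \cite{Me21}, who treats
transmission over a noisy channel. There the decoder state is already
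regarded as $\log M$ extra bits of description, with coefficient one, so
neither this viewpoint nor the coefficient is new here. That paper again
works with a joint empirical distribution of all signals and states. Its
bound involves the mutual--information form of the W--Z function, which is
in general smaller than the entropy--constrained function of \cite{MZ}.
Dropping the finite--state restriction on the encoder goes back at least to
\cite{Me14}. Kraft sums for finite--state machines originate in \cite{ZL78};
see \cite{Me26} for a recent treatment.

The second result \cite[Theorems 2 and 3]{MZ} identifies the growth rate of
$M$ at which universality breaks down. Its converse part has by far the
longest proof in \cite{MZ}. That proof builds source sequences from noisy
codewords of a good channel code, implements the channel decoder by a
context tree, and removes the bad codes of a random ensemble by an error
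exponent and a Lagrangian form of the W--Z converse. None of this is needed.
A decoder with $n$ states can recite any sequence of length $n$ at rate
zero, so a universal competitor would have to compress \emph{all} sequences,
and a single chain of inequalities shows that it cannot. That a large
machine can memorize its sequence is a familiar fact, noted for instance by
Lomnitz and Feder \cite{LF}. Our contribution is to see that it settles this
converse. The chain of inequalities is an exponential--moment bound of a
standard kind, in the spirit of Campbell \cite{Ca73}. For the direct part,
which was short already, we keep the argument of \cite{MZ}.

Section 2 recalls the model. Section 3 treats a fixed number of states, and
Section 4 a growing number. The Appendix shows that the argument of
Section 3 also proves the successive refinement theorem of \cite{MZ}.

\section{Notation and Problem Formulation}

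Capital letters denote random variables, $x^n$ stands for
$(x_1,\ldots,x_n)$, and logarithms are to base 2. The source, side
information and reproduction alphabets, $\calX$, $\calY$ and $\hat{\calX}$,
have finite sizes $\alpha$, $\beta$ and $\gamma$. The distortion measure
$\rho(x,\hx)\ge 0$ has maximum $\rmax$ and is extended to vectors
additively. The source sequence $x^n$ is fixed, and the side information
$Y^n$ is the output of a known memoryless channel $P(y|x)$ with input $x^n$.

The model is that of \cite[Section 2]{MZ}. An encoder with states $s_i$ and
a decoder with states $s_i'$ and delay $d$ start from fixed initial states
and obey
\begin{align*}
u_i&=f(s_i,x_i), & s_{i+1}&=g(s_i,x_i),\\
\hx_{i-d}&=f'(s_i',u_i,y_i)\quad(i>d), & s_{i+1}'&=g'(s_i',u_i,y_i).
\end{align*}
Here $u_i$ is a binary string of length $L(u_i)$, belonging to a prefix code
$\calC(s_i')$. In an idle state the decoder reads no bits, that is, $u_i$ is
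the empty string. We extend $f'$ and $g'$ arbitrarily wherever they are
undefined. The last $d$ reproduction symbols are emitted after time $n$, and
nothing below depends on the inputs at those times.

Let $\calC^\ell(s')$ be the set of $\ell$--tuples of codewords that the
decoder can read starting from state $s'$, and let $L(c)$ be the total
length of such a tuple $c$. As in \cite{MZ}, the model requires that
\begin{equation}
\label{kraft}
\sum_{c\in\calC^\ell(s')}2^{-L(c)}\le 1\qquad\text{for every }s'.
\end{equation}
This holds, by induction on $\ell$, when the parsing of the bitstream does
not depend on the side information, as stipulated in
\cite[footnote 2]{MZ}.

The rate of a code on $x^n$ is $\frac1n\sum_{i=1}^nL(u_i)$, and its
distortion is $\frac1nE\rho(x^n,\hX^n)$. We write $\Delta_{M,d}(x^n,R)$ for
the least distortion attainable with rate at most $R$, delay at most $d$,
and at most $M$ states in each machine. Note that the machines may be
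tailored to $x^n$.

\section{Restarting the Decoder Gives a Block Code}

Suppose that $\ell$ divides $n$, and cut $x^n$ into $k=n/\ell$ consecutive
blocks $a_1,\ldots,a_k\in\calX^\ell$. Let $X^\ell$ have the empirical
distribution of these blocks, and let $Y^\ell$ be the channel output for the
input $X^\ell$. The informational distortion--rate function of \cite{MZ} is
\begin{equation}
\label{info}
\Delta_{X^\ell|Y^\ell}(R)=\min_{U,h}\ \frac1\ell E\rho(X^\ell,h(Y^\ell,U)).
\end{equation}
The minimum is over all functions $h$ with values in $\hat{\calX}^\ell$, and
all $U$ such that $U\to X^\ell\to Y^\ell$ is a Markov chain,
$H(U)\le\ell R$, and $U$ takes at most $\alpha^\ell+1$ values.

\begin{theorem}
\label{main}
For every $x^n$ and every $\ell$ that divides $n$,
\begin{equation}
\label{bound}
\Delta_{M,d}(x^n,R)\ \ge\
\Delta_{X^\ell|Y^\ell}\left(R+\frac{\log M}{\ell}\right)-\frac{\rmax d}{\ell}.
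\end{equation}
\end{theorem}

Theorem 1 of \cite{MZ} is this inequality with $2\log M$ in place of
$\log M$. It follows from (\ref{bound}) because (\ref{info}) is
nonincreasing in $R$.

\medskip\noindent
{\it Proof.} Fix an admissible code, and let $\Delta$ be its distortion.
A \emph{label} is a pair $w=(s',c)$ with $c\in\calC^\ell(s')$, and its
length is $L(w)=L(c)$. By (\ref{kraft}), $\sum_w2^{-L(w)}\le M$. For
$b\in\calY^\ell$, define $h(b,w)$ by running the decoder from state $s'$ on
the inputs $c$ and $b$, keeping the outputs that pertain to the current
block, and filling the remaining positions (at most $d$) with a fixed
symbol. Put
\[
D(a,w)=\sum_{b\in\calY^\ell}P(b|a)\,\rho(a,h(b,w)).
\]

Consider block $j$. Let $c_j$ be its tuple of codewords, $e_j$ its expected
total distortion, and $S_j$ the state in which the decoder enters it.
The actual reproduction of the block differs in at most $d$ positions from
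the one that $h$ produces with the label $(S_j,c_j)$. Since $S_j$ is
determined by earlier side information, it is independent of the side
information in the block, and so $ED(a_j,(S_j,c_j))\le e_j+\rmax d$. Hence
some \emph{fixed} label $w_j$, of length $L(c_j)$, satisfies
\begin{equation}
\label{fix}
D(a_j,w_j)\le e_j+\rmax d.
\end{equation}

Let $(X^\ell,U)=(a_J,w_J)$, with $J$ uniform on $\{1,\ldots,k\}$. Averaging
over the blocks gives
\begin{equation}
\label{avg}
EL(U)\le\ell R,\qquad ED(X^\ell,U)\le\ell\Delta+\rmax d.
\end{equation}
We may assume that $U$ takes at most $\alpha^\ell+1$ values. Indeed, fixing
the marginal of $X^\ell$ and the value of $EL(U)$ imposes $\alpha^\ell+1$
linear equations on a distribution over
$\calX^\ell\times\{w_1,\ldots,w_k\}$. The linear function $ED(X^\ell,U)$ is
minimized at a vertex of the resulting polytope. That vertex has at most
$\alpha^\ell+1$ nonzero entries and still satisfies (\ref{avg}).

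Now generate $Y^\ell$ by passing $X^\ell$ through the channel, so that
$U\to X^\ell\to Y^\ell$ and
$E\rho(X^\ell,h(Y^\ell,U))=ED(X^\ell,U)$. By Jensen's inequality,
\begin{equation}
\label{ent}
H(U)-EL(U)=E\log\frac{2^{-L(U)}}{P(U)}\le\log\sum_w2^{-L(w)}\le\log M.
\end{equation}
Thus $(U,h)$ is admissible in (\ref{info}) at rate $R+(\log M)/\ell$, and
its distortion is at most $\Delta+\rmax d/\ell$. $\Box$

\medskip\noindent
{\bf Discussion.} We add three comments.
\begin{enumerate}
\item The proof describes an actual block code: for each block, send the
restart state and then the original codewords. The encoder can compute this
state because it knows the source block and the channel. It never needs the
true state of the decoder, which depends on the unseen side information.
\item The encoder's states play no role, which is why one $\log M$
disappears. The bound holds for any deterministic encoder, even one that
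inspects all of $x^n$ in advance.
\item The vertex argument is the usual device for bounding auxiliary
alphabets, and its only purpose is to meet the cardinality restriction in
(\ref{info}). The proof in \cite{MZ} passes over this restriction, so the
part to be compared with that proof is the remainder of ours.
\end{enumerate}

\section{Universality and a Growing Number of States}

We now allow $M_n$ states and a delay of at most $d_n$, where
$1\le d_n=O(1+\log M_n)$. Following \cite{MZ}, a pair $(R,\Delta)$ is
\emph{$M_n$--achievable} for $x^n$ if $\Delta_{M_n,d_n}(x^n,R)\le\Delta$.
An \emph{$n$--block code} consists of a map from $x^n$ to a binary string
$m$ and a reproduction map $\psi(m,y^n)\in\hat{\calX}^n$. The pair
$(R,\Delta)$ is \emph{universally achievable} if, for all
$\epsilon,\delta>0$ and all large $n$, one $n$--block code has rate at most
$R+\epsilon$ and distortion at most $\Delta+\delta$ on every $x^n$ for which
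$(R,\Delta)$ is $M_n$--achievable. In \cite{MZ} the growth of $M_n$ is
measured by $\theta=\lim_{n\to\infty}(\log M_n)/\log n$.

The proof of the direct theorem in \cite{MZ} takes each code $\calC(s')$ to
have at most $\alpha$ words. We adopt the same convention for this theorem
only.

\begin{theorem}[Direct Theorem]
\label{direct}
If $M_n\log n=o(n)$, and in particular if $\theta<1$, then every pair
$(R,\Delta)$ is universally achievable.
\end{theorem}

\noindent
{\it Proof.} As in \cite{MZ}, the encoder finds machines that achieve
$(R,\Delta)$ on $x^n$, sends a header describing the decoder, and then sends
$u_1,\ldots,u_n$. Codewords longer than $nR$ bits are never used and can be
omitted. For each state, the header lists the lengths of the codewords and,
for every two of them, a position at which they differ, with their bits
there. This suffices for parsing, since the transmitted codeword is the only
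one that agrees with the stream in all of its listed positions. The header
also contains the delay, the initial state, and the tables of $f'$ and $g'$,
which have at most $M_n\alpha\beta$ entries each. Altogether it takes
$O(M_n\log n)=o(n)$ bits. The receiver simulates the decoder for $n$ steps
and fills in the missing symbols arbitrarily, which increases the distortion
by at most $\rmax d_n/n\to0$. $\Box$

\medskip
For the converse, \cite{MZ} assumes a difference distortion measure on a
group. We need only the following consequence of that assumption:
$\rmin=\min_{\hx}\rho(x,\hx)$ does not depend on $x$. Define
\begin{equation}
\label{kappa}
\kappa=\sum_{y}\max_{\hx}\ \frac1\alpha\sum_xP(y|x)\,2^{\rmin-\rho(x,\hx)}.
\end{equation}
Then $0<\kappa\le1$. Equality holds if and only if some function $h_0$
satisfies $\rho(x,h_0(y))=\rmin$ whenever $P(y|x)>0$. In that degenerate
case (for example, when $Y=X$), the side information alone gives the least
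possible distortion on every sequence, so every pair is universally
achievable and there can be no converse. The proof in \cite{MZ} excludes
this case tacitly, by choosing a distortion level at which the W--Z rate of
the uniform source is positive. We cover every other case.

\begin{theorem}[Converse Theorem]
\label{converse}
Let $\kappa<1$. If $M_n\ge n$ for infinitely many $n$, and in particular if
$\theta>1$, then some pairs are not universally achievable. These include
all pairs with $R\ge0$, $\Delta\ge\rmin$ and
\[
R+\Delta-\rmin<\log\frac1\kappa.
\]
\end{theorem}

\noindent
{\it Proof.} Let $M_n\ge n$ and fix any $x^n$. Take a one--state encoder
that sends nothing, and a decoder with delay one that counts time modulo $n$
and, at time $i+1$, outputs a symbol minimizing $\rho(x_i,\cdot)$. This code
has rate zero and distortion $\rmin$. Hence $(R,\Delta)$ is
$M_n$--achievable for \emph{every} $x^n$.

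A universal code must therefore use fewer than $2^{n(R+\epsilon)+1}$
strings $m$, and have distortion at most $\Delta+\delta$ on every $x^n$.
Apply it to a uniformly distributed $X^n$. By Jensen's inequality, and since
$\hX^n$ is one of the vectors $\psi(m,Y^n)$,
\begin{equation}
\label{chain}
2^{n(\rmin-\Delta-\delta)}
\le E\,2^{n\rmin-\rho(X^n,\hX^n)}
\le\sum_mE\,2^{n\rmin-\rho(X^n,\psi(m,Y^n))}
\le2^{n(R+\epsilon)+1}\kappa^n.
\end{equation}
The last step holds because, for each fixed $m$, the expectation equals
\[
\sum_{y^n}\prod_{i=1}^n\left[\frac1\alpha\sum_xP(y_i|x)\,
2^{\rmin-\rho(x,\psi_i(m,y^n))}\right]\le\kappa^n.
\]
Taking logarithms in (\ref{chain}) gives
$R+\Delta-\rmin\ge\log(1/\kappa)-\epsilon-\delta-1/n$. This is false for
small $\epsilon,\delta$ and large $n$. $\Box$

\medskip\noindent
{\bf Discussion.} Theorem \ref{converse} contains Theorem 3 of \cite{MZ}.
The same counter gives the other conclusions drawn there, and a little more.
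\begin{enumerate}
\item The counter shows that $\Delta_{M_n,d_n}(x^n,R)=\rmin$ for all $x^n$
and $R\ge0$ when $M_n\ge n$. The converse therefore also applies if the
universal code is asked to match $\Delta_{M_n,d_n}(x^n,R)$ sequence by
sequence, the variant discussed in \cite[Section 4]{MZ}.
\item The pairs exhibited in \cite{MZ} lie below the W--Z rate--distortion
function $R^{WZ}$ of the uniform source. To recover them, replace
(\ref{chain}) by the W--Z converse \cite{WZ76}: a block code for this source
with at most $2^{nr}$ messages and expected distortion at most $\Delta'$
has $r\ge R^{WZ}(\Delta')$. As $R^{WZ}$ is continuous on $(\rmin,\infty)$,
no pair with $\Delta>\rmin$ and $0\le R<R^{WZ}(\Delta)$ is universally
achievable.
\item It is enough that $M_n\ge cn$ for some $c\in(0,1)$. Use sequences that
equal a fixed letter after position $t=\lfloor cn\rfloor-2$, and a counter
that stops at $t+2$. With $X^t$ uniform, (\ref{chain}) holds with $\kappa^t$
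in place of $\kappa^n$, so $(0,\rmin)$ is not universally achievable. With
Theorem \ref{direct}, this places the critical number of states between
$n/\log n$ and $n$, up to constant factors.
\end{enumerate}

\section*{Appendix}
\begin{center}
{\bf Two--Stage Codes}
\end{center}

In the successive refinement model of \cite{MZ}, a second encoder emits
strings $v_i$. A second decoder, with at most $M$ states and delay at most
$d'$, reads $(u_i,v_i,z_i)$, where $(Y^n,Z^n)$ is the output of a memoryless
channel with input $x^n$. Its distortion measure is $\rho'$. For each state
$t'$ of this decoder and each first--stage tuple $c$, the readable
second--stage tuples satisfy the Kraft inequality.

\begin{theorem}
Suppose that such a code has rates at most $R$ and $R'$ and distortions at
most $D_1$ and $D_2$ on $x^n$, and that $\ell$ divides $n$. Then there exist
random variables $(U,V)\to X^\ell\to(Y^\ell,Z^\ell)$ and functions $h,h'$
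such that
\begin{align*}
H(U)&\le\ell R+\log M, &
E\rho(X^\ell,h(Y^\ell,U))&\le\ell D_1+\rmax d,\\
H(V|U)&\le\ell R'+\log M, &
E\rho'(X^\ell,h'(Z^\ell,U,V))&\le\ell D_2+\rho'_{\max}d'.
\end{align*}
\end{theorem}

This is Theorem 4 of \cite{MZ}, with $\log M$ in place of $2\log M$ in the
first stage.

\medskip\noindent
{\it Proof.} Choose $h$ and the labels $w_j$ as in the proof of Theorem
\ref{main}. The argument leading to (\ref{fix}), applied to the second
decoder, gives a function $h'$ and labels $w_j'=(t_j',c_j')$, where $c_j'$
is the second--stage tuple of block $j$. The function $h'$ reads the
first--stage tuple from $w_j$. Let $(X^\ell,U,V)=(a_J,w_J,w_J')$, and
generate $(Y^\ell,Z^\ell)$ from $X^\ell$. The two distortion bounds follow
by averaging over $J$, and the bound on $H(U)$ follows from (\ref{ent}).
Given $U$, the possible values of $V$ have Kraft sum at most $M$. Applying
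(\ref{ent}) conditionally gives
$H(V|U)\le EL(V)+\log M\le\ell R'+\log M$. $\Box$

\end{document}
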